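\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{A Characterization of CIS Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the graphs in which no maximal clique is disjoint from a
maximal stable set. Specifically, a graph has this property, called CIS, if
and only if every induced split graph built from one anticomb and one comb is
settled. For graphs with no induced net we show that the anticombs alone
suffice. This removes one of the two forbidden subgraphs from the theorem
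conjectured by Chv\'atal and proved by Deng, Li, and Zang and by Andrade,
Boros, and Gurvich. We determine the hereditary classes in which settling
configurations of bounded size guarantees the CIS property, and obtain a
polynomial recognition algorithm for each of them. We also prove that every
graph on $n$ vertices is an induced subgraph of a CIS graph on
$n^{O(\log n)}$ vertices, and that the order of the exponent is optimal.
\end{abstract}

\subjclass[2020]{Primary 05C69; Secondary 05C75, 05C85}
\keywords{CIS graph, comb, anticomb, Chv\'atal's conjecture, clique versus
independent set, Gallai coloring}

\maketitle

\section{Introduction}

Our graphs are finite, simple, and have at least one vertex, and ``maximal''
means inclusion-maximal. We write $N(v)$ and $N[v]$ for the open and closed
neighborhoods of $v$, and $[k]=\{1,\ldots,k\}$. Logarithms are to base $2$.
A \emph{bad pair} $(K,S)$ consists of a maximal clique $K$ and a maximal
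stable set $S$ with $K\cap S=\varnothing$. A graph without bad pairs is
\emph{CIS}.

Liu and Tang \cite{LiuTang} recently proved Gurvich's $\Delta$-conjecture,
and thereby reduced the multicolored version of the CIS property to the
ordinary one. What remains is to understand ordinary CIS graphs. They have no
forbidden induced subgraphs, since any graph becomes CIS when a simplicial
vertex is attached to each maximal clique. Moreover, Tao, Yang, and Zang
\cite{TYZ} showed that recognizing them is $\mathsf{coNP}$-complete. The
natural form for a characterization is therefore an infinite list of
configurations, each of which must extend by one vertex.

To make this precise, call $(Q,R)$ a \emph{split pair} if $Q$ is a clique,
$R$ is a stable set, and $Q\cap R=\varnothing$. A vertex $v$, possibly in
$Q\cup R$, \emph{settles} the pair if $Q\cup\{v\}$ is a clique and
$R\cup\{v\}$ is stable. In a CIS graph every split pair is settled: extend
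both sets to maximal ones and take the common vertex. A bad pair is never
settled. A split pair $(\{q_1,\ldots,q_k\},\{r_1,\ldots,r_k\})$ on $2k$
vertices is a \emph{$k$-comb} if $q_ir_j$ is an edge exactly when $i=j$, and
a \emph{$k$-anticomb} if $q_ir_j$ is an edge exactly when $i\neq j$. Unless
stated otherwise $k\geq2$, in which case a settling vertex lies outside the
pair. For $k=2$ both configurations are induced $P_4$'s, and the $3$-comb is
also called the \emph{net}.

Conditions of this kind go back to a theorem of Grillet on posets
\cite{Grillet} and to two problems of Berge \cite{Berge}, solved by Zang
\cite{Zang}. Chv\'atal conjectured that a graph with no $3$-comb and no
$3$-anticomb is CIS whenever all its $2$-combs are settled. Two proofs are
known, one by Deng, Li, and Zang \cite{DLZ} and one by Andrade, Boros, and
Gurvich \cite{ABG2006,ABG2018}. For general graphs it is not enough that all
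combs and anticombs be settled, as shown by an example of Holzman reported in
\cite{ABG2018}. This left a gap between the necessary and the sufficient
conditions.

We close the gap by combining the two configurations. A \emph{double comb} is
a split pair $(A\cup Q,Z\cup Y)$, with $A,Q,Z,Y$ pairwise disjoint, such that
\begin{itemize}
\item $(A,Z)$ is a $k$-anticomb for some $k\geq2$;
\item $(Q,Y)$ is an $\ell$-comb for some $\ell\geq0$;
\item every vertex of $Q$ settles $(A,Z)$.
\end{itemize}
The edges between $A$ and $Y$ are unrestricted. All other adjacencies are
determined by $k$ and $\ell$.

\begin{theorem}\label{thm:main}
A graph is CIS if and only if all its double combs are settled.
\end{theorem}

In the absence of nets only the case $\ell=0$ is needed.

\begin{theorem}\label{thm:net}
A graph with no $3$-comb is CIS if and only if all its anticombs are settled.
\end{theorem}

Chv\'atal's conjecture is the special case in which $3$-anticombs are
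excluded as well. Theorem~\ref{thm:main} in turn gives an analogue of that
conjecture for every size of excluded comb, and shows exactly how far such
statements can go.

\begin{theorem}\label{thm:local}
Let $k\geq2$.
\begin{enumerate}
\item A graph with no $k$-comb and no $k$-anticomb is CIS if and only if all
its split pairs on at most $4k-4$ vertices are settled.
\item Let $\cC$ be a class closed under induced subgraphs. Suppose that for
some $t$, a graph in $\cC$ is CIS whenever all its split pairs on at most $t$
vertices are settled. Then $\cC$ omits some comb and some anticomb.
\item For $n$-vertex graphs with no $k$-comb and no $k$-anticomb, the CIS
property can be decided in time $n^{O(k)}$. Under the Exponential Time
Hypothesis, it cannot be decided in time $g(k)n^{o(k)}$ for any computable
function $g$.
\end{enumerate}
\end{theorem}

Attaching a simplicial vertex to every maximal clique can increase the order
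of a graph exponentially. Our last theorem determines the true cost of making
a graph CIS, up to the constant in the exponent. Let $f(n)$ be the least
integer such that every graph on at most $n$ vertices is an induced subgraph
of a CIS graph on at most $f(n)$ vertices.

\begin{theorem}\label{thm:embedding}
We have $f(n)\leq n^{\frac12\log n+O(1)}$. Moreover, there is $c>0$ such that
$f(n)\geq n^{c\log n}$ for infinitely many $n$.
\end{theorem}

Several ingredients come from earlier work. Theorem~\ref{thm:net} is proved
by induction on neighborhoods and non-neighborhoods. These restrictions are
known to preserve the CIS property (see \cite{TYZ}), and they also drive the
induction in \cite{LiuTang}. Growing a forced configuration by settling
$2$-combs is the method of \cite{ABG2018}. The construction in
Lemma~\ref{lem:extension} generalizes the complement of the reduction in
\cite{TYZ}. Theorem~\ref{thm:embedding} combines it with the halving argument
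of Yannakakis \cite{Yannakakis} and with Pabbaraju's lower bound for the
clique versus independent set problem \cite{Pabbaraju}. The main new points
are the nested dominating sets of Lemma~\ref{lem:comb} and the symmetry of a
minimal counterexample in Lemma~\ref{lem:opposite}.

Together with \cite{LiuTang}, Theorems~\ref{thm:main} and~\ref{thm:embedding}
extend to any number of colors; see Corollary~\ref{cor:colors}. We do not
resolve the question of Andrade, Boros, and Gurvich \cite{ABG2006} whether
settled combs and anticombs suffice in graphs with no $4$-comb and no
$4$-anticomb. For these graphs, Theorem~\ref{thm:main} gives a longer finite
list, consisting of configurations on at most twelve vertices.

Sections~\ref{sec:comb}, \ref{sec:net}, and~\ref{sec:extension} prove
Theorems~\ref{thm:main}, \ref{thm:net}, and~\ref{thm:embedding},
respectively. Section~\ref{sec:consequences} derives Theorem~\ref{thm:local}
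and the multicolored statements.

\section{The comb lemma}\label{sec:comb}

We say that $D$ \emph{dominates} $U$ if every vertex of $U$ has a neighbor in
$D$. If $D$ is minimal with this property, then each $y\in D$ is the only
neighbor in $D$ of some vertex of $U$. Applying this standard fact to a
decreasing sequence of sets produces a comb.

\begin{lemma}\label{lem:comb}
Let $(A,S)$ be a split pair and let $Z\subseteq S$. Suppose that every vertex
settling $(A,Z)$ lies outside $A\cup S$ and has a neighbor in $S$. Then, for
some $\ell\geq0$, there is an $\ell$-comb $(Q,Y)$ with
$Y\subseteq S\setminus Z$ such that every vertex of $Q$ settles $(A,Z)$ and
$(A\cup Q,Z\cup Y)$ is an unsettled split pair.
\end{lemma}

\begin{proof}
Let $U_0$ be the set of vertices settling $(A,Z)$, and let $D_0$ be a minimal
subset of $S$ dominating $U_0$. Suppose that $U_{j-1}\subseteq U_0$ and its
minimal dominating set $D_{j-1}\subseteq S$ have been defined, and that
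$U_{j-1}\neq\varnothing$. Choose $y_j\in D_{j-1}$ and $q_j\in U_{j-1}$ with
\begin{equation}\label{eq:private}
  N(q_j)\cap D_{j-1}=\{y_j\}.
\end{equation}
Let $U_j$ be the set of vertices settling
\[
  \bigl(A\cup\{q_1,\ldots,q_j\},\;Z\cup\{y_1,\ldots,y_j\}\bigr).
\]
This is a split pair, because $q_j$ settles the preceding pair and lies
outside $S$. We have $U_j\subseteq U_{j-1}\setminus N(y_j)$, so
$D_{j-1}\setminus\{y_j\}$ dominates $U_j$. Let $D_j$ be a minimal subset of
$D_{j-1}\setminus\{y_j\}$ dominating $U_j$.

The sets $D_j$ decrease strictly, so $U_\ell=\varnothing$ for some
$\ell\geq0$. Put $Q=\{q_1,\ldots,q_\ell\}$ and $Y=\{y_1,\ldots,y_\ell\}$.
Let $i<j$. Since $q_j\in U_i$, the vertex $q_j$ is nonadjacent to $y_i$; in
particular $q_j\neq q_i$. Since $y_j\in D_{i-1}\setminus\{y_i\}$, the vertex
$q_i$ is nonadjacent to $y_j$ by \eqref{eq:private}. Thus $(Q,Y)$ is an
$\ell$-comb. Finally, $Q\subseteq U_0$, so no vertex of $Q$ has a neighbor in
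$Z$, and therefore $Y\cap Z=\varnothing$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In a CIS graph all split pairs are settled. Conversely, let $(K,S)$ be a bad
pair. No vertex of $S$ is adjacent to all of $K$. Choose $A\subseteq K$
minimal such that no vertex of $S$ is adjacent to all of $A$. Every vertex of
$K$ has a neighbor in $S$, so $|A|\geq2$. By minimality, for each $a\in A$
there is $z_a\in S$ with $N(z_a)\cap A=A\setminus\{a\}$. Hence $(A,Z)$ is an
anticomb, where $Z=\{z_a:a\in A\}$.

A vertex settling $(A,Z)$ lies outside $A$ and is adjacent to all of $A$. It
therefore lies outside $S$, and it has a neighbor in $S$ because $S$ is
maximal. Lemma~\ref{lem:comb} now gives an unsettled double comb.
\end{proof}

\section{The net-free case}\label{sec:net}

Two vertices outside a set $X$ are \emph{twins on $X$} if they have the same
neighbors in $X$, and \emph{opposite on $X$} if every vertex of $X$ is
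adjacent to exactly one of them. In either case they are \emph{parallel on
$X$}; this is an equivalence relation. When a bad pair $(K,S)$ is understood,
these terms refer to $X=S$ for vertices of $K$, and to $X=K$ for vertices of
$S$. The twin classes in $K$ and in $S$ are then called \emph{cells}.

We repeatedly obtain new bad pairs as follows. If a stable set dominates a
maximal clique $K$, then every maximal stable set containing it forms a bad
pair with $K$. This applies, for instance, when the stable set contains two
vertices opposite on $K$. Likewise, a maximal clique containing two vertices
opposite on a maximal stable set $S$ forms a bad pair with $S$.

\begin{lemma}\label{lem:opposite}
Let $G$ have no $3$-comb. Suppose that, for every vertex $v$, each of
$G[N(v)]$ and $G-N[v]$ is CIS or has no vertices. Then every bad pair $(K,S)$
has the following properties.
\begin{enumerate}
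\item[(P1)] Every vertex of $K$ has an opposite in $K$, and every vertex of
$S$ has an opposite in $S$.
\item[(P2)] Neither $K$ nor $S$ contains three pairwise nonparallel vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in K$. Then $x$ has a neighbor in $S$, and $K\setminus\{x\}$ is a
maximal clique of $G[N(x)]$. Extend $S\cap N(x)$ to a maximal stable set of
$G[N(x)]$. It meets $K\setminus\{x\}$ in a vertex $\bar x$, and no vertex of
$S$ is adjacent to both $x$ and $\bar x$. The complementary argument in
$G-N[y]$ gives, for each $y\in S$, a vertex $\bar y\in S$ such that
$\{y,\bar y\}$ dominates $K$. If $y$ were adjacent to neither $x$ nor
$\bar x$, then $\bar y$ would be adjacent to both. If $x$ were adjacent to
both $y$ and $\bar y$, then $\bar x$ would be adjacent to neither. Both are
impossible, which proves (P1).

Suppose that $y_1,y_2,y_3\in S$ are pairwise nonparallel. Record the
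adjacencies of each vertex of $K$ to $y_1,y_2,y_3$ as a vector in
$\{\pm1\}^3$, with $+1$ for an edge. Up to a global sign there are four such
vectors. At least three of them occur. Indeed, for any two vectors
$\varepsilon,\varepsilon'$ there are $i\neq j$ with
$\varepsilon_i\varepsilon_j=\varepsilon'_i\varepsilon'_j$, and if only
$\pm\varepsilon,\pm\varepsilon'$ occurred, then $y_i$ and $y_j$ would be
parallel. After replacing some of the $y_i$ by opposites, we may assume that
the three classes other than $\pm(1,1,1)$ occur. By (P1), each occurs with
both signs. So for each $i$ some vertex of $K$ is adjacent to $y_i$ and to
neither of the other two. This is a $3$-comb, a contradiction.

Thus $S$ has at most two parallel classes. The neighborhood in $S$ of a
vertex of $K$ is determined by its adjacency to one representative of each
class, so $K$ also has at most two parallel classes.
\end{proof}

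Properties (P1) and (P2) are invariant under complementing the graph. For a
bad pair with these properties, $K$ contains two nonparallel vertices if and
only if $S$ does. In that case we call the pair \emph{square}. Each side of a
square pair has four cells, forming two opposite pairs, and the cells are
joined in the pattern of an $8$-cycle; see the first four columns of
Table~\ref{tab:configuration}. In particular, each vertex is adjacent to two
nonopposite cells of the other side. Two vertices of one side are opposite as
soon as their adjacencies differ at two nonparallel vertices of the other.

\begin{lemma}\label{lem:cells}
Suppose that all bad pairs of $G$ satisfy \textup{(P1)} and \textup{(P2)},
and let $(K,S)$ be a square pair.
\begin{enumerate}
\item[(a)] Let $y,\bar y\in S$ be opposite, and let $w\notin\{y,\bar y\}$ be
adjacent to neither. Then $N(w)\cap K$ is the union of two cells. If these
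cells are opposite, then $w$ is adjacent to every vertex of $S$ that is not
parallel to $y$.
\item[(b)] If $w$ is adjacent to two opposite vertices of $K$, then
$N(w)\cap S$ is the union of two cells.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (b) is the first assertion of (a) in the complement, so we prove (a).
Note that $w\notin K$. We may assume that $w$ is not parallel to $y$ on $K$.
Extend $\{y,\bar y,w\}$ to a maximal stable set. By (P1), it contains a
vertex $\bar w$ opposite to $w$ on $K$. Like $w$, this vertex is distinct
from and nonadjacent to $y$ and $\bar y$.

If $w$ is adjacent to exactly one of every two opposite vertices of $K$, then
$N(w)\cap K$ consists of one cell from each opposite pair. Otherwise some
$w'\in\{w,\bar w\}$ is adjacent to two opposite vertices $x,\bar x\in K$.
Suppose that $w'$ has a neighbor $x'\in K$ not parallel to $x$. A maximal
clique containing $\{x,\bar x,x',w'\}$ forms a bad pair with $S$. Each of
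$x,x'$ has exactly one neighbor in $\{y,\bar y\}$, whereas $w'$ has none.
So $x,x',w'$ are pairwise nonparallel on $S$, contrary to (P2). Hence
$N(w')\cap K$ lies within the cells of $x$ and $\bar x$. The other member of
$\{w,\bar w\}$ is then adjacent to all of the two remaining cells. These are
opposite, so by the same argument it has no other neighbors in $K$. This
proves the first assertion.

Now let $N(w)\cap K$ be the union of two opposite cells, and let $u\in S$ be
nonparallel to $y$. Then $y,u,w$ are pairwise nonparallel on $K$. By (P2),
the set $\{y,\bar y,u,w\}$ cannot be stable, so $uw$ is an edge.
\end{proof}

\begin{proposition}\label{prop:square}
If all $2$-combs of $G$ are settled and all bad pairs of $G$ satisfy
\textup{(P1)} and \textup{(P2)}, then $G$ is CIS.
\end{proposition}

\begin{proof}
Suppose that $G$ has a bad pair with clique $K$. Two opposite vertices from
each side form a $2$-comb. Add a settling vertex to the two stable vertices
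of this comb, and extend the result to a maximal stable set $S$. Then
$(K,S)$ is square. Choose representatives $a,b,c,d$ of the cells
$K_a,K_b,K_c,K_d$ of $K$, and representatives $y,\bar y,u,\bar u$ of the
cells $S_y,S_{\bar y},S_u,S_{\bar u}$ of $S$, as in
Table~\ref{tab:configuration}.

\begin{table}[htbp]
\[
\begin{array}{c|cccc|cc|cc}
    & y & \bar y & u & \bar u & p & q & z & \bar z\\ \hline
K_a & 1 & 0 & 1 & 0 & 1 & 0 & 1 & 0\\
K_b & 1 & 0 & 0 & 1 & 0 & 1 & 1 & 0\\
K_c & 0 & 1 & 1 & 0 & 0 & 1 & 0 & 1\\
K_d & 0 & 1 & 0 & 1 & 1 & 0 & 0 & 1
\end{array}
\]
\caption{Adjacencies to the cells of $K$. The last four columns are
established in the proof.}
\label{tab:configuration}
\end{table}

Let $p$ settle the $2$-comb $(\{a,d\},\{u,\bar u\})$, and let $q$ settle
$(\{b,c\},\{y,\bar y\})$. Then $p,q\notin K\cup S$, and
Lemma~\ref{lem:cells} gives
\begin{equation}\label{eq:pq}
\begin{aligned}
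  N(p)\cap(K\cup S)&=K_a\cup K_d\cup S_y\cup S_{\bar y},\\
  N(q)\cap(K\cup S)&=K_b\cup K_c\cup S_u\cup S_{\bar u}.
\end{aligned}
\end{equation}
In words, $p$ is adjacent to one opposite pair of cells on each side, and $q$
is adjacent to the other cells. This description and the hypotheses are
invariant under complementation. After complementing and relabeling if
necessary, we may therefore assume that $p$ and $q$ are nonadjacent.

We claim that a vertex $v\notin\{p,q\}$ adjacent to neither $p$ nor $q$ has
neighbors in at most two cells of $K$. Suppose that it has neighbors
$x_1,x_2,x_3$ in distinct cells. Two of them are opposite, so a maximal
clique $K^*\supseteq\{x_1,x_2,x_3,v\}$ forms a square pair with $S$. By (P1),
the four cells of $K^*$ have the same neighborhoods in $S$ as the four cells
of $K$. Hence $u,\bar u$ are opposite on $K^*$, and so are $y,\bar y$. By
Lemma~\ref{lem:cells}(a), each of $N(p)\cap K^*$ and $N(q)\cap K^*$ is the
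union of two cells. The cells of $x_1,x_2,x_3$ each lie in exactly one of
these two sets, and therefore so does the fourth cell. This contradicts
$v\in K^*$ and proves the claim.

Let $z$ settle the $2$-comb $(\{a,b\},\{p,q\})$, and extend $\{p,q,z\}$ to a
maximal stable set $S_1$. The pair $(K,S_1)$ is square, because $z$ is not
parallel to $p$ on $K$. Let $\bar z\in S_1\setminus\{p,q\}$ be opposite to
$z$ on $K$. By \eqref{eq:pq}, we have $z,\bar z\notin K\cup S$. Applying the
claim first to $z$ and then to $\bar z$, we obtain
\[
  N(z)\cap K=K_a\cup K_b,
  \qquad
  N(\bar z)\cap K=K_c\cup K_d.
\]
We next show that
\begin{equation}\label{eq:z}
  N(z)\cap\{u,\bar u,y\}=\{u\}.
\end{equation}

Each of $\{p,u,z\}$ and $\{p,\bar u,\bar z\}$ dominates $K$ and consists of
vertices pairwise nonparallel on $K$. By (P2), neither set is stable. Thus
$uz$ and $\bar u\bar z$ are edges. The vertices $b,d$ differ at $p$ and $z$,
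so they are opposite on $S_1$. Since $\bar u$ is adjacent to both,
Lemma~\ref{lem:cells}(b) shows that it has neighbors in exactly two cells of
$S_1$. These are the cells of $q$ and $\bar z$, so $\bar uz$ is not an edge.

Extend $\{u,\bar u,p\}$ to a maximal stable set $S_2$. The pair $(K,S_2)$ is
square, and $a,b$ are opposite on $S_2$ because they differ at $u$ and $p$.
If $yz$ were an edge, then a maximal clique containing $\{a,b,y,z\}$ would
form a bad pair with $S_2$. The neighborhoods of $a,y,z$ in $\{u,\bar u,p\}$
are $\{u,p\}$, $\{p\}$, and $\{u\}$. No two of these are equal or
complementary, which contradicts (P2). This proves \eqref{eq:z}.

Now extend $\{y,\bar y,q\}$ to a maximal stable set $S_3$. The pair $(K,S_3)$
is square, and $a,c$ are opposite on $S_3$ because they differ at $y$ and
$q$. So a maximal clique $K'\supseteq\{a,c,u\}$ forms a bad pair with $S_3$.
The vertex $a$ has one neighbor in $\{y,\bar y\}$ and $u$ has none. By (P2),
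every vertex of $K'$ is therefore parallel on $S_3$ to $a$ or to $u$. Each of
$a,u$ has exactly one neighbor in $\{y,q\}$, so $y$ and $q$ are opposite on
$K'$.

Finally, extend the stable set $\{y,q,d\}$ to a maximal stable set $S_4$.
Then $(K',S_4)$ is a bad pair. It is square, since $y$ and $d$ agree at $a$
and differ at $c$; in particular, $y,q,d$ lie in three different cells of
$S_4$. The vertices $a,u$ differ at $y$ and $d$, so they are opposite on
$S_4$. Since $z$ is adjacent to both, Lemma~\ref{lem:cells}(b) shows that
$N(z)$ contains two of the four cells of $S_4$. But $z$ is adjacent to none
of $y,q,d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
Necessity is clear. For sufficiency, let $G$ be a counterexample with the
fewest vertices, and let $v$ be a vertex. We show that the anticombs of
$G[N(v)]$ and of $G-N[v]$ are settled within these subgraphs.

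Let $(A,Z)$ be an anticomb in $G[N(v)]$, settled in $G$ by $w$. Then
$w\neq v$. If $w\notin N(v)$, then $(A\cup\{v\},Z\cup\{w\})$ is again an
anticomb. A vertex settling it lies in $N(v)$ and settles $(A,Z)$.

Let $(A,Z)$ be an anticomb in $G-N[v]$, settled in $G$ by $w$. Again
$w\neq v$. Choose a $2$-comb $(A',Z')$ with $A'\subseteq A$ and
$Z'\subseteq Z$. If $w\in N(v)$, then $(A'\cup\{w\},Z'\cup\{v\})$ is a
$3$-comb. Hence $w\notin N[v]$.

By the choice of $G$, the hypotheses of Lemma~\ref{lem:opposite} hold. Since
$2$-combs are anticombs, Proposition~\ref{prop:square} shows that $G$ is CIS,
a contradiction.
\end{proof}

\section{The extension lemma}\label{sec:extension}

Let $G$ be a graph, and let $X_1,\ldots,X_m$ be nonempty sets with union
$V(G)$. For each $i$, let $H_i$ be a CIS graph containing an induced copy of
$G[X_i]$, and write $v^i$ for the copy of $v\in X_i$. Form $G^*$ from the
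disjoint union of $G,H_1,\ldots,H_m$ by joining, for every $i$, each
$v\in X_i$ to all vertices of $N_{H_i}[v^i]$. Then $G$ is an induced subgraph
of $G^*$.

\begin{lemma}\label{lem:extension}
The graph $G^*$ is CIS if and only if every clique of $G$ is contained in
some $X_i$.
\end{lemma}

\begin{proof}
Put $W_i=X_i\cup V(H_i)$. Define $\pi_i:W_i\to V(H_i)$ to be the identity on
$V(H_i)$ and to send $v\in X_i$ to $v^i$. Distinct vertices of $W_i$ are
adjacent exactly when their images are equal or adjacent. Also, all neighbors
of a vertex of $H_i$ lie in $W_i$.

Suppose that every clique of $G$ lies in some $X_i$. Let $K$ be a maximal
clique and $S$ a maximal stable set of $G^*$. Either $K\subseteq V(G)$ or $K$
meets some $H_i$, and in both cases $K\subseteq W_i$ for some $i$. By
maximality, $K=\pi_i^{-1}(K')$ for a maximal clique $K'$ of $H_i$. The set
$S'=\pi_i(S\cap W_i)$ is stable in $H_i$. It is maximal, because every vertex
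of $H_i$ belongs to $S$ or has a neighbor in $S\cap W_i$. Hence $K'$ meets
$S'$, and so $K$ meets $S$.

Conversely, suppose that a maximal clique $K$ of $G$ lies in no $X_i$. Then
$K$ is also maximal in $G^*$. Choose a maximal stable set $S_i$ of each
$H_i$. Every $v\in X_i$ has a neighbor in $S_i$, since $S_i$ meets
$N_{H_i}[v^i]$. Thus $S_1\cup\cdots\cup S_m$ is a maximal stable set of $G^*$
disjoint from $K$.
\end{proof}

For the lower bound we use the following result. A \emph{rectangle} of $G$ is
a product $\mathcal Q\times\mathcal R$ of a family of cliques and a family of
stable sets, such that every member of $\mathcal Q$ is disjoint from every
member of $\mathcal R$.

\begin{theorem}[{Pabbaraju \cite[Corollary~1.1]{Pabbaraju}}]
\label{thm:rectangles}
There are $c_0>0$ and graphs of arbitrarily large order $n$ whose split pairs
cannot be covered by fewer than $n^{c_0\log n}$ rectangles.
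\end{theorem}

The first superpolynomial bound of this kind is due to G\"o\"os \cite{Goos}.

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
The function $f$ is nondecreasing, $f(1)=1$, and $f(n)\geq n$. Let $G$ have
$n\geq2$ vertices. The CIS property is invariant under complementation, so we
may assume that some vertex $v$ has degree at most $(n-1)/2$. Every clique of
$G$ lies in $X_1=V(G)\setminus\{v\}$ or in $X_2=N[v]$, and
$|X_2|\leq\lceil n/2\rceil$. Lemma~\ref{lem:extension} gives
\[
  f(n)\leq n+f(n-1)+f(\lceil n/2\rceil)
      \leq f(n-1)+3f(\lceil n/2\rceil).
\]
Summing, we get $f(n)\leq3nf(\lceil n/2\rceil)$. Therefore
$f(2^t)\leq3^t2^{t(t+1)/2}$, and the upper bound follows with
$t=\lceil\log n\rceil$.

Now let $G$ be an induced subgraph of a CIS graph $H$. For $h\in V(H)$, let
$\mathcal Q_h$ consist of the cliques $Q$ of $G$ for which $Q\cup\{h\}$ is a
clique. Let $\mathcal R_h$ consist of the stable sets $R$ of $G$ for which
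$R\cup\{h\}$ is stable. Any such $Q$ and $R$ satisfy $Q\cap R\subseteq\{h\}$,
so
\[
  \{Q\in\mathcal Q_h:h\notin Q\}\times\mathcal R_h
  \qquad\text{and}\qquad
  \mathcal Q_h\times\{R\in\mathcal R_h:h\notin R\}
\]
are rectangles. Every split pair of $G$ is settled by some $h\in V(H)$, and
then it belongs to one of these two rectangles. For the graphs of
Theorem~\ref{thm:rectangles}, this forces $2|V(H)|\geq n^{c_0\log n}$.
\end{proof}

\section{Algorithmic and structural consequences}\label{sec:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
A comb or anticomb contains those of all smaller sizes. So in a graph with no
$k$-comb and no $k$-anticomb, a double comb has at most $4(k-1)$ vertices,
and (1) follows from Theorem~\ref{thm:main}. Inspecting all split pairs of at
most this size gives the algorithm in (3).

For (2), consider the graph that consists of an $m$-comb $(Q,R)$ with
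$m>\max\{t,1\}$. Its maximal cliques other than $Q$ are the sets $N[r_i]$,
which meet every maximal stable set. Hence $(Q,R)$ is its only bad pair.
An unsettled split pair $(Q',R')$ extends to a bad pair, so $Q'\subseteq Q$
and $R'\subseteq R$. In fact $R'=R$, since $q_i$ settles $(Q',R')$ whenever
$r_i\notin R'$. Thus the comb is not CIS, although all its split pairs on at
most $t$ vertices are settled. The same holds for its complement, so neither
graph belongs to $\cC$.

It remains to prove the lower bound in (3). Under the Exponential Time
Hypothesis, no algorithm decides in time $g(r)s^{o(r)}$, with $g$ computable,
whether an $s$-vertex graph $F$ has a clique of size $r$ \cite{CHKX}. Given
$F$ and $r\geq2$, let $G$ be the complete multipartite graph with parts
$V(F)\times\{i\}$, $i\in[r]$. For all $i<j$ and all $u,v\in V(F)$ that are
equal or nonadjacent, take the set
\[
  X=\{(u,i),(v,j)\}\cup\bigl(V(F)\times([r]\setminus\{i,j\})\bigr).
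\]
These sets cover $V(G)$. Each $G[X]$ is complete multipartite, and hence CIS,
so we can form $G^*$ using copies of the graphs $G[X]$ themselves.

The maximal cliques of $G$ are the sets $\{(v_1,1),\ldots,(v_r,r)\}$. Such a
set lies in no $X$ exactly when $v_1,\ldots,v_r$ form a clique of size $r$ in
$F$. By Lemma~\ref{lem:extension}, the graph $G^*$ is CIS if and only if $F$
has no such clique. It has $O(r^3s^3)$ vertices. A clique of $G^*$ meets at
most one of the copies, so it has at most $2r$ vertices. Thus $G^*$ has no
$k$-comb and no $k$-anticomb for $k=2r+1$, and the lower bound follows.
\end{proof}

We end with the multicolored setting. For $d\geq2$, a \emph{$d$-graph} $\cG$
is a partition of the edges of a complete graph into spanning subgraphs
$G_1,\ldots,G_d$, possibly edgeless. It is \emph{CIS} if
$S_1\cap\cdots\cap S_d\neq\varnothing$ whenever each $S_i$ is a maximal
stable set of $G_i$. It is \emph{Gallai} if no triangle has its edges in
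three different $G_i$.

\begin{corollary}\label{cor:colors}
Let $\cG$ be a $d$-graph on $n$ vertices.
\begin{enumerate}
\item $\cG$ is CIS if and only if it is Gallai and, for every $i\in[d]$, all
double combs of $G_i$ are settled in $G_i$.
\item $\cG$ is an induced subgraph of a CIS $d$-graph if and only if it is
Gallai. In that case $n^{\frac12\log n+O(1)}$ vertices suffice, independently
of $d$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Proposition~4.2]{LiuTang}, a $d$-graph is CIS exactly when it is
Gallai and each $G_i$ is CIS. Together with Theorem~\ref{thm:main}, this
gives (1) and the necessity in (2).

Let $\cG$ be Gallai. We show by induction on $n$ that $(2n-1)f(n)$ vertices
suffice, the case $n=1$ being trivial. For $n\geq2$, Gallai's decomposition
theorem \cite[Theorem~A]{GyarfasSimonyi} states that $\cG$ arises by
substituting $d$-graphs $\cG_1,\ldots,\cG_t$, with $t\geq2$, for the vertices
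of a $d$-graph $\mathcal F$ that uses at most two colors. Viewing
$\mathcal F$ as an ordinary graph, extend it to a two-colored CIS $d$-graph
on at most $f(n)$ vertices. Substitute the inductively given CIS extension of
$\cG_j$ for the $j$-th vertex of $\mathcal F$. The result contains $\cG$, and
it is CIS because substitution preserves this property
\cite[Propositions~7 and~10]{ABG2018}. If $\cG_j$ has $n_j$ vertices, then
the result has at most
\[
  f(n)+\sum_{j=1}^{t}(2n_j-1)f(n)\leq(2n-1)f(n)
\]
vertices. Theorem~\ref{thm:embedding} completes the proof.
\end{proof}

\section*{Statement on AI usage}
This paper was produced by an AI system. Its proofs do not rely on computer
calculations and have not been independently verified.

\end{document}
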